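\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{Tr}

\title{The Complexity of Colorings and Cores\\ of Abelian Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of homomorphism problems whose input is a Cayley graph of an abelian group. Computing the chromatic number is known to be NP-hard for circulant graphs and for cubelike graphs, but these results leave open whether coloring is hard for any fixed number of colors. We settle this for both classes. Specifically, we show that $k$-colorability of circulant graphs is NP-complete for every fixed $k\ge5$, and that $2^s$-colorability of cubelike graphs is NP-complete for every fixed $s\ge24$. Furthermore, we show that recognizing cores is coNP-complete in both classes, and also for vertex-primitive graphs. Lastly, we show that it is NP-complete to decide whether the clique number and the chromatic number of a vertex-primitive graph are equal. This is the graph property that characterizes non-synchronizing primitive groups.
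\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-coloring} of a graph $X$ is a homomorphism from $X$ to the complete graph $K_k$, where a \emph{homomorphism} is a map between vertex sets that sends edges to edges. A graph is a \emph{core} if each of its homomorphisms to itself is an automorphism. For arbitrary graphs, both notions lead to hard problems. Deciding whether a graph has a $k$-coloring is NP-complete for every fixed $k\ge3$~\cite{GJS}, and deciding whether it is a core is coNP-complete~\cite{HN}.

In this work we ask whether these problems remain hard when the input is highly symmetric. We consider three classes. A \emph{circulant} is a Cayley graph of a cyclic group, a \emph{cubelike graph} is a Cayley graph of $\Z_2^d$, and a graph is \emph{vertex-primitive} if its automorphism group acts primitively on its vertices. Running times are measured in terms of the number of vertices, so none of the hardness below comes from a succinct encoding.

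Codenotti, Gerace and Vigna~\cite{CGV} proved that computing the clique number and the chromatic number of a circulant is NP-hard. Godsil and Rooney~\cite{GR} proved the same for cubelike graphs, and asked which other hard problems stay hard on such Cayley graphs~\cite[Section~14]{GR}. Neither result bounds the number of colors. To the best of our knowledge, it was not known whether there is any fixed $k$ for which $k$-colorability is hard in either class.

Fixing $k$ changes the problem substantially. For example, a cubelike graph is $3$-colorable only if it is bipartite~\cite{Payan}. Also, the natural colorings of a cubelike graph on $n$ vertices are the linear maps to $\Z_2^s$, and there are only $n^s$ of these. Similarly, a cyclic group of order $n$ has only $n$ characters from which to build circular colorings. Such colorings can be searched in polynomial time. A reduction must therefore use translation-invariant constraints to force a coloring that has no such structure, and it must do so with a bounded palette.

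Our approach is to build the input graph from disjoint copies of a rigid gadget. The gadget is designed so that a color class meets each copy in a translate of one fixed set. The translation then serves as a variable. Although the number of colors is fixed, this variable has a large range, and edges between two copies can forbid any prescribed values of the difference of their variables.

\subsection{Summary of results and organization}

\paragraph{A fixed number of colors.} In Section~\ref{sec:prelim} we encode $3$-colorability as a system of constraints on the differences of a function between two abelian groups. In Section~\ref{sec:colors} we simulate these systems with few colors. Our main result is the following.

\begin{theorem}\label{thm:circ}
For every fixed $k\ge5$, it is NP-complete to decide whether a circulant is $k$-colorable. This holds even for circulants that contain $K_k$.
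\end{theorem}

A different gadget, applied repeatedly, handles cubelike graphs.

\begin{theorem}\label{thm:cube}
For every fixed $s\ge24$, it is NP-complete to decide whether a cubelike graph is $2^s$-colorable.
\end{theorem}

We do not treat $k=3$ or $k=4$ for circulants, and we have not tried to optimize the constant $24$.

\paragraph{Cores.} In Section~\ref{sec:cores} we construct graphs that either retract onto a clique or are cores, according to whether a given graph is $3$-colorable.

\begin{theorem}\label{thm:cores}
Deciding whether a graph is a core is coNP-complete for each of the following classes: $(i)$ circulants, $(ii)$ cubelike graphs, $(iii)$ vertex-primitive graphs.
\end{theorem}

The third construction has a further consequence. A permutation group is non-synchronizing exactly when it preserves a graph, neither complete nor empty, whose clique number $\omega$ equals its chromatic number $\chi$~\cite{ACS,Cameron}. Synchronizing groups are primitive, so the graphs on which this condition has to be tested are vertex-primitive. We show that this symmetry does not make the test easy.

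\begin{theorem}\label{thm:prim}
It is NP-complete to decide whether a vertex-primitive graph $X$ satisfies $\omega(X)=\chi(X)$.
\end{theorem}

This concerns a given graph. It does not determine the complexity of deciding whether a given group is synchronizing.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

We write $[n]=\{1,\dots,n\}$, and $[a,b]=\{a,a+1,\dots,b\}$ for integers $a\le b$. The image of such a set in $\Z_N$ is an \emph{interval}. An elementary abelian $2$-group is called \emph{binary}. For a finite abelian group $\Gamma$ and a set $C=-C\subseteq\Gamma\setminus\{0\}$, the graph $\Cay(\Gamma,C)$ has vertex set $\Gamma$, and $a\sim b$ when $a-b\in C$. The characters $\xi$ of $\Gamma$ form a basis of eigenvectors, with eigenvalues $\sum_{c\in C}\xi(c)$.

A circulant or cubelike input is given by its group and the characteristic vector of $C$. A vertex-primitive input is given by its adjacency matrix and generators of a primitive group of automorphisms. Membership in NP or coNP is clear in all four theorems, so we only prove hardness. Every reduction starts from $3$-colorability of an arbitrary graph $G$.

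We use two standard results, and the fact that four or more distinct, pairwise intersecting $2$-sets have a common element.

\begin{theorem}[\cite{HT}]\label{thm:divides}
A vertex-transitive graph $X$ retracts onto a core whose number of vertices divides $|V(X)|$.
\end{theorem}

\begin{theorem}[Ratio bound, see~{\cite[Section~2.4]{GM}}]\label{thm:ratio}
Let $Y$ be a regular graph on $n$ vertices with valency $\kappa>0$ and least eigenvalue $\tau$. Every independent set $S$ satisfies $|S|\le n/(1-\kappa/\tau)$. If equality holds, then $\one_S-\frac{|S|}{n}\one$ is a $\tau$-eigenvector, where $\one_S$ is the characteristic vector of $S$.
\end{theorem}

\subsection{Difference systems}

\begin{defn}
A \emph{difference system} $\D=(A,W,(A_w))$ consists of finite abelian groups $A$ and $W$, and sets $A_w\subseteq A$ for $w\in W\setminus\{0\}$ with $A_{-w}=-A_w$. A \emph{solution} is a map $\psi:W\to A$ such that
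\[
\psi(x+w)-\psi(x)\in A_w\quad\text{for all } x\in W \text{ and } w\ne0.
\]
The graph $X(\D)$ is the Cayley graph of $A\times W$ with connection set
\[
\{(a,0):a\ne0\}\cup\{(a,w): w\ne0,\ a\notin A_w\}.
\]
The sets $A\times\{x\}$ are called \emph{fibers}.
\end{defn}

\begin{lemma}\label{lem:graph}
The graph $X(\D)$ is $|A|$-colorable if and only if $\D$ has a solution.
\end{lemma}
\begin{proof}
If $\psi$ is a solution, then $(a,x)\mapsto a-\psi(x)$ is a coloring. Conversely, the fibers are cliques of size $|A|$, so a class of an $|A|$-coloring meets each fiber exactly once. It is therefore the graph of a map $W\to A$, and its independence says that this map is a solution.
\end{proof}

\subsection{From labels to differences}

It is easier to write constraints on pairs of values than on their differences. We pass from one to the other with Sidon-type sets. Such sets were used to embed graphs in Cayley graphs in~\cite{BS,CGV,GR}. Encoding translation-invariant constraints by the graph of a function is also a feature of the work of Greenfeld and Tao on tilings~\cite{GT}.

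\begin{defn}\label{def:label}
A \emph{label system} consists of a finite set $\Sigma$, a finite abelian group $W$, and relations $R_w\subseteq\Sigma^2$ for $w\in W\setminus\{0\}$, such that:
\begin{itemize}
\item[$(i)$] $R_{-w}$ is the converse of $R_w$;
\item[$(ii)$] each $R_w$ contains either all or none of the pairs $(a,a)$;
\item[$(iii)$] $W$ has a subgroup $Z$ of order at least five such that $R_w$ contains no pair $(a,a)$ when $w\in Z\setminus\{0\}$.
\end{itemize}
A \emph{solution} is a map $\sigma:W\to\Sigma$ with $(\sigma(x),\sigma(x+w))\in R_w$ for all $x$ and all $w\ne0$.
\end{defn}

We use two injective encodings $\lambda:\Sigma\to A$.

For the \emph{cyclic encoding}, identify $\Sigma$ with $[\ell]$, set $\beta=3\ell^3+1$, choose a prime $p$ with $\beta^3<p<2\beta^3$, and put
\[
A=\Z_p,\qquad \lambda(i)=i+i^2\beta+i^3\beta^2.
\]
The base $\beta$ digits of $\lambda(a)+\lambda(b)+\lambda(c)$ are the first three power sums of $a,b,c$. Hence this sum determines the multiset $\{a,b,c\}$. In particular, a nonzero difference $\lambda(b)-\lambda(a)$ determines the ordered pair $(a,b)$.

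For the \emph{binary encoding}, identify $\Sigma$ with a subset of $\F_{2^h}$, where $h=\lceil\log_2|\Sigma|\rceil$, and put
\[
A=\F_{2^h}^3\cong\Z_2^{3h},\qquad \lambda(t)=(t,t^3,t^5).
\]
No two, four or six distinct labels have encodings that sum to zero. This is the usual argument for BCH codes: after deleting $0$, we would have between one and six distinct nonzero field elements whose first six power sums vanish, and a Vandermonde determinant rules this out. In particular, a nonzero sum $\lambda(a)+\lambda(b)$ determines the set $\{a,b\}$.

\begin{lemma}\label{lem:transfer}
Consider a label system, and let $\lambda$ be the cyclic encoding or, if $W$ is binary, the binary encoding. The label system has a solution if and only if the difference system with
\[
A_w=\{\lambda(b)-\lambda(a):(a,b)\in R_w\}
\]
has a solution.
\end{lemma}
\begin{proof}
If $\sigma$ solves the label system, then $\lambda\circ\sigma$ solves the difference system. Conversely, let $\psi$ solve the difference system. We may assume that $\psi(0)=0$. Set $P=\psi(W)$ and $\Lambda=\lambda(\Sigma)$. Then $P-P\subseteq\Lambda-\Lambda$, and $|P|\ge5$ by Definition~\ref{def:label}~$(iii)$. We claim that $P$ lies in a translate of $\Lambda$ or of $-\Lambda$.

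In the cyclic case, let $\lambda(b)-\lambda(a)$ and $\lambda(d)-\lambda(c)$ be distinct nonzero elements of $P$. Their difference has the form $\lambda(f)-\lambda(e)$, so $\{b,c,e\}=\{a,d,f\}$ as multisets. If $b\ne d$ and $c\ne a$, then $b=c=f$. This forces $f\in\{a,d\}$, contrary to $a\ne b$ and $c\ne d$. Thus any two of the ordered pairs that represent $P\setminus\{0\}$ agree in the first or in the second entry. Pairwise intersecting edges of a bipartite graph form a star, so all these pairs agree in the same entry, and the claim follows.

In the binary case, the elements of $P\setminus\{0\}$ are represented by $2$-sets of labels. Any two of these intersect, since otherwise two, four or six distinct encodings would sum to zero. There are at least four of them, so they have a common element, and the claim follows again.

The map $x\mapsto-\psi(-x)$ is also a solution. Consequently, we may assume that $\psi-\lambda\circ\sigma$ is constant for some $\sigma:W\to\Sigma$. Fix $x$ and $w\ne0$. If $\sigma(x)=\sigma(x+w)$, then $0\in A_w$, so $R_w$ contains every pair $(a,a)$. Otherwise, the difference $\lambda(\sigma(x+w))-\lambda(\sigma(x))\in A_w$ determines the pair of labels, which therefore lies in $R_w$. In the binary case the order of the pair does not matter, because $R_w$ is symmetric. Hence $\sigma$ is a solution.
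\end{proof}

\begin{corollary}\label{cor:start}
Given a graph $G$, one can construct in polynomial time a difference system that has a solution if and only if $G$ is $3$-colorable. It can be taken in either of the following forms:
\begin{itemize}
\item[$(i)$] $A=\Z_p$ and $W=\Z_q$, where $p>q$ are primes larger than any prescribed constant;
\item[$(ii)$] $A$ and $W$ are binary, and $|W|\ge8$.
\end{itemize}
In both cases $|A|$ and $|W|$ are polynomial in $|V(G)|$.
\end{corollary}
\begin{proof}
After adding isolated vertices, identify $V(G)$ with a group $W$ of the required form and of order at least five. Let $\Sigma=W\times[3]$. Let $R_w$ consist of all pairs $((x,i),(x+w,j))$, except those for which $i=j$ and $x$ is adjacent to $x+w$ in $G$. This is a label system with $Z=W$. Its solutions are exactly the maps $x\mapsto(x+t,\gamma(x+t))$, where $t\in W$ and $\gamma$ is a $3$-coloring of $G$. Now apply Lemma~\ref{lem:transfer}.
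\end{proof}

\section{Colorings with a fixed number of colors}\label{sec:colors}

\subsection{Circular cliques as fibers}

Lemma~\ref{lem:graph} uses one color for each element of $A$. To save colors we replace the complete fibers by circular cliques. The price is that differences can only be forbidden in long intervals.

\begin{lemma}\label{lem:arcs}
Let $k\ge3$ and $N=kM$. Let $(\Z_N,W,(A_w))$ be a difference system in which each set $\Z_N\setminus A_w$ is a (possibly empty) union of intervals of size $2M-1$. Set
\[
C=\{(b,0):b\in[M,N-M]\}\cup\{(b,w):w\ne0,\ (b+[1-M,M-1])\cap A_w=\emptyset\}.
\]
Then $\Cay(\Z_N\times W,C)$ contains $K_k$, and it is $k$-colorable if and only if the system has a solution.
\end{lemma}
\begin{proof}
The multiples of $M$ in a fiber form a clique of size $k$.

Given a solution $\theta$, assign to $(a,x)$ the color $j\in[0,k-1]$ for which $a-\theta(x)\in[jM,jM+M-1]$. If $(a,x)$ and $(a+b,x+w)$ have the same color, then
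\[
\theta(x+w)-\theta(x)\in b+[1-M,M-1].
\]
This shows that $(b,w)\notin C$, whether or not $w=0$.

Conversely, consider a $k$-coloring. An independent subset of a fiber lies in an interval of size $M$. Indeed, after a translation it contains $0$, so it is represented by integers in $[1-M,M-1]$. The largest and smallest of these differ by at most $2M-2\le N-M$, and hence, by independence, by less than $M$. Since a fiber has $kM$ vertices, each color class meets it in an interval of size exactly $M$.

Fix one color, and let $\theta(x)+[0,M-1]$ be its interval in the fiber over $x$. Suppose that $\delta=\theta(x+w)-\theta(x)\notin A_w$ for some $w\ne0$. By assumption $\delta$ lies in an interval $b+[1-M,M-1]$ that misses $A_w$, so $(b,w)\in C$. But $b\in\delta+[1-M,M-1]$, so $(b,w)$ is the difference of two vertices of the fixed color. This contradiction shows that $\theta$ is a solution.
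\end{proof}

\subsection{Coloring circulants is NP-complete}

When $k\ge5$, two forbidden intervals do not cover $\Z_N$, so an allowed set can consist of two short intervals on opposite sides of the circle. We use this freedom to force a sawtooth function. A sawtooth has a unique minimum and a unique maximum, and so we can forbid a single relative position of two sawtooth functions by forbidding their largest possible difference.

Fix $k\ge5$, and let $\D=(\Z_p,\Z_q,(A_w))$ be a difference system, where $p>q>k$ are primes. Let $M$ be the power of two with $4p\le M<8p$, and set
\[
N=kM,\qquad L=N/2.
\]
For $u\in\Z_p$ and $w\in\Z_q\setminus\{0\}$, let $J_{u,w}$ be obtained from $[1-p,p-1]$ by deleting $p-1$ if $u+1\notin A_w$, and deleting $1-p$ if $u-1\notin A_w$. Note that $J_{-u,-w}=-J_{u,w}$. Define a difference system $\D'=(\Z_N,\Z_p\times\Z_q,(A'_{(u,w)}))$ by
\begin{equation}\label{eq:saw}
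A'_{(u,w)}=
\begin{cases}
\pm\{L+1,\ 1-p\}, & \text{if } (u,w)=\pm(1,0),\\
J_{u,w}\cup(L+J_{u,w}), & \text{if } w\ne0,\\
\Z_N, & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:saw}
The system $\D'$ has a solution if and only if $\D$ has a solution.
\end{lemma}
\begin{proof}
For $v\in\Z_p$, let $\langle v\rangle$ denote its representative in $[0,p-1]$.

Given a solution $\psi$ of $\D$, define
\[
\theta(v,x)=(L+1)\,\langle v-\psi(x)\rangle\in\Z_N.
\]
Increasing $v$ by one changes $\theta$ by $L+1$ or by $(L+1)(1-p)$. The latter equals $1-p$ in $\Z_N$, because $p$ is odd. For $w\ne0$ we have
\[
\theta(v+u,x+w)-\theta(v,x)=(L+1)d\in\{d,L+d\},
\]
where $d=\langle v+u-\psi(x+w)\rangle-\langle v-\psi(x)\rangle\in[1-p,p-1]$. If $d=p-1$, then $v=\psi(x)$ and $v+u=\psi(x+w)-1$, so $u+1\in A_w$. If $d=1-p$, then $v=\psi(x)-1$ and $v+u=\psi(x+w)$, so $u-1\in A_w$. Thus $d\in J_{u,w}$, and $\theta$ solves $\D'$.

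Conversely, let $\theta$ solve $\D'$, and let $r$ be its reduction modulo $L$. Fix $x$. Each of the $p$ increments $r(v+1,x)-r(v,x)$ equals $1$ or $1-p$. If $j$ of them equal $1-p$, then summing them gives $p(1-j)\equiv0\pmod L$. Since $L$ is coprime to $p$ and larger than $p$, we get $j=1$. Hence there are $\psi(x)\in\Z_p$ and $c(x)\in\Z_L$ such that
\[
r(v,x)=c(x)+\langle v-\psi(x)\rangle\quad\text{for all } v\in\Z_p.
\]

Now fix $w\ne0$. As $v$ and $v'$ vary, the differences $r(v',x+w)-r(v,x)$ fill the interval $c(x+w)-c(x)+[1-p,p-1]$ of $\Z_L$. By~\eqref{eq:saw}, they all lie in $[1-p,p-1]$. This interval is a proper subset of $\Z_L$, so no nonzero translation preserves it, and therefore $c(x+w)=c(x)$.

Lastly, take $v=\psi(x)$ and $v'=\psi(x+w)-1$. The corresponding difference is $p-1$, so $p-1\in J_{u,w}$ for $u=v'-v$. This means that $\psi(x+w)-\psi(x)=u+1\in A_w$, and so $\psi$ solves $\D$.
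\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
Take $\D$ from Corollary~\ref{cor:start}~$(i)$ with $q>k$, and form $\D'$. Each set in~\eqref{eq:saw} other than $\Z_N$ is the union of an interval inside $[-p,p]$ and an interval inside $L+[-p,p]$. Its complement consists of two intervals, each of size at least
\[
L-2p-1\ \ge\ \frac{5M}{2}-\frac M2-1\ =\ 2M-1.
\]
Thus Lemma~\ref{lem:arcs} applies. Together with Lemma~\ref{lem:saw}, it gives a Cayley graph of $\Z_N\times\Z_p\times\Z_q$ that contains $K_k$, and that is $k$-colorable if and only if $G$ is $3$-colorable. The numbers $N$, $p$ and $q$ are pairwise coprime, so this graph is a circulant. It has fewer than $8kp^2q$ vertices and can be constructed in polynomial time.
\end{proof}

\subsection{Coloring cubelike graphs is NP-complete}

Binary groups have no long cyclic subgroups, so we replace the sawtooth by a different function. For $u\in\Z_2^m$, let $\nu(u)$ be the least $i$ with $u_i=1$, and set $\nu(0)=m+1$. Repeatedly replacing a string by the position of a first differing bit is an idea familiar from the color reduction of Cole and Vishkin~\cite{CV}. Here we need the fact that the translates of $\nu$ are characterized by constraints on pairs. For $i\in[m]$, define a symmetric relation on $[m+1]$ by
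\[
T_i=\{(j,j):j<i\}\cup\{(i,j),(j,i):j>i\}.
\]

\begin{lemma}\label{lem:nu}
A map $f:\Z_2^m\to[m+1]$ satisfies $(f(u),f(v))\in T_{\nu(u+v)}$ for all $u\ne v$ if and only if there is $t\in\Z_2^m$ with $f(u)=\nu(u+t)$ for all $u$.
\end{lemma}
\begin{proof}
Let $u\ne v$. If $\nu(u)=\nu(v)$, then $\nu(u+v)$ is larger than both, and otherwise it is the smaller of the two. Hence $\nu$ and its translates satisfy the constraints.

Conversely, choose $t$ with $f(t)$ maximal. If $f(t)=i\le m$, then changing the $i$-th coordinate of $t$ gives a larger value of $f$, by the definition of $T_i$. Thus $f(t)=m+1$. For $u\ne t$, the condition $(m+1,f(u))\in T_{\nu(u+t)}$ now gives $f(u)=\nu(u+t)$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $\D=(\Z_2^m,W,(A_w))$, where $W$ is binary. In time polynomial in $2^m|W|$ one can construct a difference system $(\Z_2^{m'},W',(A'_w))$ that has a solution if and only if $\D$ does, where $W'$ is binary and
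\[
m'=9+3\lceil\log_2(m+1)\rceil,\qquad |W'|=2^{m+3}|W|.
\]
\end{lemma}
\begin{proof}
For $(u,w)\in\Z_2^m\times W$ we define a relation $S_{u,w}$ on $[m+1]$. Let $S_{0,0}$ be equality, and let $S_{u,0}=T_{\nu(u)}$ for $u\ne0$. For $w\ne0$, let $S_{u,w}$ contain all pairs, except that $(m+1,m+1)$ is omitted if $u\notin A_w$. By Lemma~\ref{lem:nu}, a map $f:\Z_2^m\times W\to[m+1]$ satisfies
\begin{equation}\label{eq:S}
(f(v,x),f(v+u,x+w))\in S_{u,w}\quad\text{for all } u,v,w,x
\end{equation}
if and only if $f(v,x)=\nu(v+\psi(x))$ for a solution $\psi$ of $\D$.

These relations do not yet form a label system, so we attach tags. Let $Z=\Z_2^3$, $W'=\Z_2^m\times W\times Z$ and $\Sigma=[m+1]\times Z$. For $z\ne0$, set
\[
R_{(u,w,z)}=\{((i,y),(j,y+z)):(i,j)\in S_{u,w},\ y\in Z\},
\]
and set $R_{(u,w,0)}=\Sigma^2$ for $(u,w)\ne(0,0)$. This satisfies Definition~\ref{def:label}. If $f$ satisfies~\eqref{eq:S}, then $(v,x,z)\mapsto(f(v,x),z)$ is a solution. Conversely, the first component of any solution is independent of $z$, since $S_{0,0}$ is equality, and it therefore satisfies~\eqref{eq:S}. Lemma~\ref{lem:transfer}, with the binary encoding of the $8(m+1)$ labels, concludes the proof.
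\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $n=|V(G)|$. Start with the system from Corollary~\ref{cor:start}~$(ii)$, and apply Lemma~\ref{lem:shrink} as long as $m\ge25$. For these values we have $m'<m$, so the process ends with $m\le24$.

The first application multiplies $|W|$ by a polynomial in $n$, and leaves an exponent $m_1=O(\log\log n)$. There are at most $m_1$ further applications, and together they multiply $|W|$ by at most $2^{m_1(m_1+3)}=n^{o(1)}$. Thus the process takes polynomial time.

Lastly, regard the sets of the final system as subsets of $\Z_2^s\supseteq\Z_2^m$. This does not affect solvability, because for any solution $\psi$ the solution $\psi-\psi(0)$ takes values in $\Z_2^m$. By Lemma~\ref{lem:graph}, the associated cubelike graph is $2^s$-colorable if and only if $G$ is $3$-colorable.
\end{proof}

\section{Recognizing cores}\label{sec:cores}

If $\D$ has a solution, then $X(\D)$ retracts onto a fiber and is not a core. In this section we arrange that there are no other reasons for failing to be a core.

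\subsection{Circulants}

\begin{proof}[Proof of Theorem~\ref{thm:cores}~$(i)$]
Take $\D$ from Corollary~\ref{cor:start}~$(i)$. The graph $X(\D)$ is a circulant of order $pq$, and its core contains $K_p$. As $p>q$, Theorem~\ref{thm:divides} shows that this core is either $K_p$ or $X(\D)$ itself. By Lemma~\ref{lem:graph}, the first case occurs if and only if $G$ is $3$-colorable.
\end{proof}

\subsection{Cubelike graphs}

For binary groups, divisibility leaves many possible orders for the core. We instead control endomorphisms through a least eigenspace, a technique used to certify cores in~\cite{GRRSV}. In our case it is applied to a spanning subgraph of the complement.

Let $\D=(A,W,(A_w))$ be as in Corollary~\ref{cor:start}~$(ii)$. Set $r=4|W|$ and $B=\F_r^3$. Choose pairwise disjoint $3$-subsets $E_w\subseteq\F_r$ for $w\in W\setminus\{0\}$, and put
\[
B_w=\{c\,(1,t,t^2):c\in\F_r\setminus\{0\},\ t\in E_w\}.
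\]
Let $\D^*$ be the difference system on the groups $A\times B$ and $W$ with sets
\[
A^*_w=(A_w\times\{0\})\cup(A\times B_w),
\]
and let $X=X(\D^*)$. Its vertices are triples $(a,b,x)$, and each fiber has $|A||B|$ vertices.

\begin{lemma}\label{lem:triple}
Three distinct, pairwise nonadjacent vertices of $X$ have the same $B$-coordinate. Consequently, $\D^*$ has a solution if and only if $\D$ does.
\end{lemma}
\begin{proof}
The three vertices lie in distinct fibers. Since $W$ is binary, the three differences $w_1,w_2,w_3$ of their $W$-coordinates are distinct. The corresponding differences $b_i\in B_{w_i}\cup\{0\}$ sum to zero. The nonzero ones are multiples of vectors $(1,t,t^2)$ with distinct $t$, so they are linearly independent. Hence every $b_i$ is zero.

The graph of a solution of $\D^*$ is an independent set of size $|W|\ge3$. Its $B$-coordinate is therefore constant, and its $A$-coordinate solves $\D$. Conversely, if $\psi$ solves $\D$, then $(\psi,0)$ solves $\D^*$.
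\end{proof}

\begin{lemma}\label{lem:cliques}
Every clique of $X$ of size $|A||B|$ is a fiber.
\end{lemma}
\begin{proof}
Such a clique is an independent set of
\[
Y=\Cay\big(A\times B\times W,\ \{(a,b,w):a\in A,\ w\ne0,\ b\in B_w\}\big).
\]
We compute the eigenvalues of $Y$. A character that is nontrivial on $A$ has eigenvalue $0$. Any other character has the form $(a,b,x)\mapsto(-1)^{\tr(y\cdot b)}\xi(x)$, where $y\in\F_r^3$, $\xi$ is a character of $W$, and $\tr$ is the trace to $\F_2$. Its eigenvalue is
\begin{equation}\label{eq:eig}
|A|\sum_{w\ne0}\xi(w)\,(r\,n_w-3),\quad\text{where } n_w=|\{t\in E_w:y\cdot(1,t,t^2)=0\}|.
\end{equation}

If $y=0$, this is the valency $\kappa=3|A|(r-1)(|W|-1)$ when $\xi$ is trivial, and it is $\tau=-3|A|(r-1)$ otherwise. If $y\ne0$, then $\sum_w n_w\le2$. In this case~\eqref{eq:eig} is at least $-3|A|(|W|-1)$ when $\xi$ is trivial, and at least $|A|(3-2r)$ otherwise. Both bounds exceed $\tau$.

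Thus $\tau$ is the least eigenvalue, and every $\tau$-eigenvector is constant on fibers. The bound in Theorem~\ref{thm:ratio} equals $|A||B|$. An independent set of this size is therefore a union of fibers, and hence a single fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cores}~$(ii)$]
By Lemma~\ref{lem:triple}, it suffices to show that $X$ is a core when $\D^*$ has no solution. Let $\varphi$ be an endomorphism of $X$. By Lemma~\ref{lem:cliques}, it maps the fiber over $x$ bijectively onto the fiber over some element $\pi(x)\in W$. The map $\pi$ is not constant, by Lemma~\ref{lem:graph}.

Suppose that $\pi$ is not injective. Then there are distinct $x,x',z\in W$ with $\pi(x)=\pi(x')\ne\pi(z)$. Fix a vertex $v$ over $z$. Its image has at least $3|A|(r-1)$ non-neighbors in the fiber over $\pi(x)$. Each of these has a preimage $u$ over $x$ and a preimage $u'$ over $x'$, and the vertices $u,u',v$ are pairwise nonadjacent. By Lemma~\ref{lem:triple}, $u$ has the same $B$-coordinate as $v$. But only $|A|$ vertices over $x$ have this property, a contradiction.

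Therefore $\pi$ is a bijection. It follows that $\varphi$ is a bijection, and hence an automorphism.
\end{proof}

\subsection{Vertex-primitive graphs}

The fibers used so far are blocks of imprimitivity, so this case needs a different encoding. We first express $3$-colorability as a matching problem.

Let $n=|V(G)|$, and let $p\ge\max\{7n,p_0\}$ be a prime of size $O(n)$, where $p_0$ is an absolute constant determined in Lemma~\ref{lem:generic}. For each $g\in V(G)$, take two new vertices and join them by three internally disjoint paths of length five. Label the three edges at one of these two vertices $(g,1)$, $(g,2)$ and $(g,3)$. This graph has exactly three perfect matchings, and each contains exactly one of the labeled edges, a different one in each case. Let $F$ be the disjoint union of these $n$ graphs and $p-7n$ isolated edges.

The graph $F$ is bipartite with $p$ vertices on each side. It has at most $3p$ edges and no cycle of length less than ten. We identify each side with $\F_p$ and write an edge as $e=(e_0,e_1)$. Two edges are \emph{compatible} if they are disjoint and are not labeled $(g,i)$ and $(g',i)$ with $g\sim g'$. By construction,
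\begin{equation}\label{eq:match}
G\text{ is $3$-colorable}\iff F\text{ has $p$ pairwise compatible edges.}
\end{equation}

Let $V=\F_p^{50}$, with coordinates indexed by $\Z_{50}$. Let $H$ be the group of all maps $v\mapsto(\epsilon_iv_{i+s})_i$, where $\epsilon_i=\pm1$ and $s\in\Z_{50}$. We call $s$ the \emph{shift} of the map. By using sign changes, we see that a nonzero $H$-invariant subspace contains a standard basis vector, and hence all of them. Thus $H$ is irreducible, and the affine group $V\rtimes H$ is primitive.

For $c\in V$ and an edge $e$ of $F$, define $\lambda_c(e)\in V$ by
\[
\lambda_c(e)_i=(e_{i\bmod2}+c_i)^{p-2}.
\]
A \emph{term} is a triple $(h,e,f)$, where $h\in H$ and $e,f$ are compatible. Its \emph{pair} is $\{e,f\}$, and its \emph{value} is $h(\lambda_c(e)-\lambda_c(f))$. Since $t\mapsto t^{p-2}$ permutes $\F_p$, all coordinates of a value are nonzero.

\begin{lemma}\label{lem:generic}
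If $p_0$ is large enough, then there is $c\in V$ with the following property: whenever the values of two or three terms sum to zero, every edge that occurs in their pairs occurs exactly twice. Such a vector can be found in polynomial time.
\end{lemma}
\begin{proof}
Fix two or three terms, with repetition allowed, in which some edge occurs once or three times. Choose $c$ uniformly at random. We show that their values sum to zero with probability $O(p^{-8})$.

First suppose that their shifts $s_j$ are not all equal. Then one shift, say $s_1$, occurs only once. Coordinate $i$ of the sum depends only on the entries $c_{i+s_j}$. Once the entries other than $t=c_{i+s_1}$ are fixed, its vanishing is an equation
\[
(a+t)^{p-2}-(b+t)^{p-2}=y,\qquad a\ne b.
\]
Apart from $t=-a$ and $t=-b$, this reads $b-a=y(a+t)(b+t)$, so it has at most four solutions in total. Each index set $\{i+s_j\}_j$ meets the corresponding set for at most seven values of $i$, counting itself. We can therefore choose eight coordinates with disjoint index sets, and the probability is at most $(4/p)^8$.

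Now suppose that all shifts equal $s$. Some vertex $a$ of $F$ is covered an odd number of times by the edges in the pairs. Otherwise, the edges occurring an odd number of times would form a nonempty subgraph with even degrees and at most six edges, which would contain a short cycle. Since each pair consists of disjoint edges, $a$ is covered once or three times. For each of the $25$ coordinates $i$ such that $i+s$ has the parity of the side containing $a$, we obtain an equation
\[
\sum_x n_x\,(x+c_{i+s})^{p-2}=0.
\]
Here $x$ ranges over at most six distinct elements of $\F_p$, and $n_a\in\{\pm1,\pm3\}$. Away from at most six poles, clearing denominators gives a polynomial in $c_{i+s}$ of degree at most five. This polynomial is nonzero at $-a$, provided that $p>3$. Hence the probability is at most $(11/p)^{25}$.

The order of $H$ is constant, so there are $O(p^2)$ terms and $O(p^6)$ choices to consider. The total probability of failure is $O(p^{-2})$, which is less than one for large $p_0$. Lastly, we can test all $p^{50}$ vectors $c$ in polynomial time.
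\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cores}~$(iii)$ and Theorem~\ref{thm:prim}]
Fix $c$ as in Lemma~\ref{lem:generic}, let $D=-D$ be the set of values of terms, and set
\[
X=\Cay\big(V,\ V\setminus(D\cup\{0\})\big).
\]
The set $D$ is nonempty and $H$-invariant, so $X$ is vertex-primitive and not complete. The hyperplane $U=\{v:v_0=0\}$ misses $D$, so it is a clique of size $p^{49}$.

Suppose that $G$ is $3$-colorable. By~\eqref{eq:match} there are $p$ pairwise compatible edges. Their images under $\lambda_c$ form an independent set that meets each coset of $U$ once. The translates of this set by $U$ partition $V$. Hence $\omega(X)=\chi(X)=p^{49}$, and $X$ is not a core.

Conversely, suppose that $X$ has an independent set $Q$ of size $p$. We may assume that $0\in Q$. If two terms have the same value, then interchanging $e$ and $f$ in one of them makes their values sum to zero. Thus each element of $D$ has a well-defined pair, by Lemma~\ref{lem:generic}. For distinct nonzero $u,v\in Q$, the elements $u$, $-v$ and $v-u$ of $D$ sum to zero. By the same lemma, their pairs have the form
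\[
\{e,f\},\qquad\{e,f'\},\qquad\{f,f'\}.
\]
The pairs of the $p-1\ge4$ nonzero elements of $Q$ are therefore distinct and pairwise intersecting, so they have a common edge. Their union consists of $p$ pairwise compatible edges, and so $G$ is $3$-colorable.

Consequently, if $G$ is not $3$-colorable, then every independent set of $X$ has fewer than $p$ vertices. The preimage of a vertex under a retraction is independent, so the core of $X$ has more than $p^{49}$ vertices. By Theorem~\ref{thm:divides}, $X$ is itself a core. As $X$ is not complete, it follows that $\omega(X)<\chi(X)$.
\end{proof}

\end{document}
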